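\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ctO}{\tilde{\mathcal{O}}}
\newcommand{\T}{\tilde{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\cnt}{\mathsf{count}}
\def\dd{\mathinner{.\,.}}

\newcommand{\defproblem}[3]{
\vspace{2mm}
\noindent\fbox{
   \begin{minipage}{0.96\textwidth}
   \textsc{#1}\\
   {\bf Input:} #2  \\
   {\bf Output:} #3
   \end{minipage}
   }
   \vspace{2mm}
}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\title{A Simple Algorithm for\\ Elastic-Degenerate String Matching with 1 Error}
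\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An elastic-degenerate (ED) text consists of $n$ consecutive sets of alternative strings, of total size $N$. In the $1$-EDSM problem we look for the places where such a text spells a pattern of length $m$ with at most one edit. Bernardini et al.~[arXiv 2022] used computational geometry to solve it on-line in $\cO((nm^2+N)\log m)$ or $\cO(nm^3+N)$ time, and to solve its decision version in $\cO(nm^2\sqrt{\log m}+N\log\log m)$ time. Pissis et al.~[CPM 2025] reached $\cO(nm^2+N)$ time with a variant of errata trees. We give a short, self-contained proof of the latter bound, and hence of the former three. Our algorithm is deterministic and on-line, works for both edit and Hamming distance, and is built from arrays, radix sort and the $Z$-algorithm. Given the strings $U$ and $V$ on the two sides of an error, it tries either the letters that follow $U$ in the pattern or the letters that precede $V$, whichever are fewer. We show that, beyond one letter per pair, this makes at most $m^2$ trials over all distinct pairs $(U,V)$.
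\end{abstract}

\section{Introduction}

Searching for a pattern in a text is well understood when the text is a single string. In genomics, however, one often searches many similar sequences at once. \emph{Elastic-degenerate} (ED) strings~\cite{IKP} describe such a collection by a sequence of $n$ sets of strings, called \emph{segments}, of total size $N$. A sequence is spelled by picking one string from each segment.

The ED string matching (EDSM) problem asks where a pattern $P$ of length $m$ can be spelled in this way. Grossi et al.~\cite{Grossi} solved it in $\cO(nm^2+N)$ time. Their algorithm is \emph{on-line}: it reports the occurrences ending in a segment before reading the next one. The dependency on $m$ was later lowered using fast Fourier transform~\cite{Aoyama} and fast matrix multiplication~\cite{FMM}.

Errors were first allowed in~\cite{BPPR}, with algorithms whose worst-case time is $\Omega(mN)$ already for one error. Bernardini, Gabory, Pissis, Stougie, Sweering and Zuba~\cite{BGPSSZ} removed this product for one error. Their main theorem consists of the first three bounds of Table~\ref{tab:results}. Its proof turns pairs of compacted tries into instances of 2d rectangle stabbing and 2d range emptiness. For Hamming distance they also gave an algorithm based on the errata trees of Cole et al.~\cite{CGL}. Pissis, Radoszewski and Zuba~\cite{PRZ} then obtained $\cO(nm^2+N)$ time for both distances. By the account in~\cite[Section~1]{GGMPP}, their algorithm too builds an errata-style trie, and it uses operations on packed bit vectors to cancel the logarithmic growth of this trie.

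\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Reference} & \textbf{Features} & \textbf{Running time} & \textbf{Main tools}\\
\midrule
\cite{BGPSSZ} & 1 error & $\cO((nm^2+N)\log m)$ & tries, rectangle stabbing\\
\cite{BGPSSZ} & 1 error & $\cO(nm^3+N)$ & tries, rectangle stabbing\\
\cite{BGPSSZ} & 1 error (decision) & $\cO(nm^2\sqrt{\log m}+N\log\log m)$ & tries, range emptiness\\
\cite{BGPSSZ} & 1 mismatch & $\cO(nm^2+N\log m)$ & errata trees, bit-parallelism\\
\cite{PRZ} & 1 error or mismatch & $\cO(nm^2+N)$ & errata trees, bit-parallelism\\
\textbf{This work} & 1 error or mismatch & $\cO(nm^2+N)$ & table look-ups, radix sort\\
\bottomrule
\end{tabular}
\caption{Combinatorial algorithms for EDSM with one error (edit distance) or one mismatch (Hamming distance) whose running time is near-linear in $N$.}\label{tab:results}
\end{table}

\paragraph{Our Results and Techniques}

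We prove the $\cO(nm^2+N)$ bound by an elementary argument. This gives all the bounds of~\cite{BGPSSZ} with one algorithm. The bound itself is due to~\cite{PRZ}; our contribution is the proof.

The hard step is to find all substrings of $P$ that are one edit away from some string $S$ of a segment. If the edit has $U$ on its left and $V$ on its right, then such a substring is $UV$ or $UcV$ for a letter $c$. We test any given candidate in constant time, so the only question is which letters to try. The letter $c$ must follow $U$ somewhere in $P$, and it must precede $V$ somewhere in $P$. We scan the shorter of these two lists. This costs more than one trial only if $U$ branches to the right \emph{and} $V$ branches to the left. The total branching in either direction is less than $m$, so all distinct pairs $(U,V)$ together cause at most $m^2$ extra trials (Lemma~\ref{lem:count}).

This count takes the place of the geometric data structures, the errata trees and the bit-parallelism. The algorithm builds no tree of any kind, does not separate short strings from long ones, and handles the three edit operations in the same loop. Apart from radix sort and the usual renaming of the alphabet, the only result we use without proof is the textbook $Z$-algorithm.

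\paragraph{Other Related Work}

To our knowledge the use of Lemma~\ref{lem:count} is new, while the other ingredients are known. The propagation of active prefixes comes from~\cite{Grossi}, and the division into four cases is adapted from~\cite{BGPSSZ}. Lemma~\ref{lem:test} is the one-error case of the method of Landau and Vishkin~\cite{LV}. Describing an error by names for its two sides goes back at least to Brodal and G\k{a}sieniec~\cite{BG}. The closest use of this idea is by Gawrychowski et al.~\cite[Section~4.1]{GGMPP}, who radix sort such pairs of names to handle one mismatch in $\cO(mB^2+N)$ time for a segment of size $N$ with strings of length at most $B$. It is one step of their $\ctO(nm^{1.5})+\cO(N)$-time algorithm for Hamming distance, which also uses errata trees and fast Fourier transform.

Constant-time concatenation of substrings of $P$ after $\cO(m^2)$-time preprocessing is known from compressed pattern matching~\cite{Kida}. The version we prove in Section~\ref{sec:sig} combines the grid of prefixes and suffixes of Amir et al.~\cite{Amir} with the paired intervals of bidirectional search~\cite{Lam}. See~\cite{FKK} for the merging of suffix array intervals in approximate matching.

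\paragraph{Paper Organization}

Section~\ref{sec:prel} fixes notation, states the theorems and splits the work on a segment into cases. Section~\ref{sec:edit} solves these cases for edit distance, and Section~\ref{sec:ham} lists the changes for Hamming distance. Section~\ref{sec:con} closes with two questions.

\section{Preliminaries}\label{sec:prel}

For a string $X$ we write $|X|$ for its length, $X^R$ for its reverse, and $X[j\dd k]$ for the \emph{fragment} $X[j]\cdots X[k]$, which is the empty string $\varepsilon$ if $k<j$. Prefixes, suffixes and substrings may be empty. By $\lcp(X,Y)$ and $\lcs(X,Y)$ we denote the lengths of the longest common prefix and of the longest common suffix of $X$ and $Y$. The order $<$ on strings is lexicographic, with a proper prefix of $X$ smaller than $X$.

An \emph{ED string} $\T=\T[1]\cdots\T[n]$ of \emph{length} $n\ge1$ is a sequence of finite sets of strings. Segment $\T[i]$ has size $N_i=\sum_{S\in\T[i]}\max(|S|,1)$, and $\T$ has \emph{size} $N=\sum_i N_i$. A string $Q$ has an \emph{occurrence ending at position $i$} if it is a substring of a string in $\T[i]$, or if $Q=Q_j\cdots Q_i$ for some $j<i$, where $Q_j$ is a suffix of a string in $\T[j]$, $Q_k\in\T[k]$ for $j<k<i$, and $Q_i$ is a prefix of a string in $\T[i]$.

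The \emph{edit distance} $d_E(X,Y)$ is the least number of letter insertions, deletions and replacements that turn $X$ into $Y$. The \emph{Hamming distance} $d_H(X,Y)$ allows replacements only, and is $\infty$ if $|X|\ne|Y|$. By definition,
\begin{equation}\label{eq:one}
d_E(X,Y)\le 1 \iff X=UxV \text{ and } Y=UyV \text{ for some strings $U,V,x,y$ with } |x|,|y|\le 1.
\end{equation}
An alignment with $Y'Y''$ can be cut where $Y'$ ends, and two alignments can be joined. Hence, for $d\in\{d_E,d_H\}$,
\begin{equation}\label{eq:split}
d(X,Y'Y'')=\min_{X=X'X''}\bigl(d(X',Y')+d(X'',Y'')\bigr).
\end{equation}

\defproblem{1-Error EDSM}{A pattern $P$ of length $m\ge 1$ and an ED text $\T$ of length $n$ and size $N$.}{Every position of $\T$ at which an occurrence of some string $Q$ with $d_E(P,Q)\le1$ ends (reporting version); or whether such a position exists (decision version).}

The problem \textsc{1-Mismatch EDSM} is obtained by putting $d_H$ in place of $d_E$. We prove the following.

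\begin{theorem}\label{thm:edit}
\textsc{1-Error EDSM} has a deterministic on-line algorithm running in $\cO(nm^2+N)$ time. In particular, the reporting version can be solved on-line within both $\cO((nm^2+N)\log m)$ and $\cO(nm^3+N)$ time, and the decision version within $\cO(nm^2\sqrt{\log m}+N\log\log m)$ time.
\end{theorem}

\begin{theorem}\label{thm:ham}
\textsc{1-Mismatch EDSM} has a deterministic on-line algorithm running in $\cO(nm^2+N)$ time.
\end{theorem}

As in~\cite{BGPSSZ}, we work in the word RAM, a letter fits in a word, and we first rename the letters. A static dictionary on $m$ keys with $\cO(1)$-time look-ups can be built deterministically in $\cO(m\log m)$ time~\cite{Ruzic}. With it we map the letters of $P$ injectively into $[1,m]$, and all other letters to $m+1$, as they are read. This preserves all distances between substrings of $P$ and strings spelled by $\T$. It may create repeated strings in a segment, which does no harm.

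\begin{definition}
Let $\W_0=\emptyset$. For $i\ge1$, let $\W_i$ consist of the suffixes of the strings in $\T[i]$ and of the strings $WS$ with $W\in\W_{i-1}$ and $S\in\T[i]$. For a distance $d\in\{d_E,d_H\}$ and $q\in[0,m]$, let
\[
D_i[q]=\min_{W\in\W_i}d(P[1\dd q],W),\qquad\text{where }\min\emptyset=\infty .
\]
\end{definition}

Thus $D_i[q]$ is the number of errors needed for $P[1\dd q]$ to be an \emph{active prefix} at the end of segment $i$.

\begin{proposition}\label{prop:cases}
Let $S$ range over $\T[i]$. The value $D_i[q]$ is the minimum of the following terms.
\begin{description}
\item[Suffix Case:] $d(P[1\dd q],X)$, for a suffix $X$ of $S$.
\item[Anchor Case:] $D_{i-1}[p]+d(P[p+1\dd q],S)$, for $p\in[0,q]$.
\end{description}
Position $i$ belongs to the output if and only if one of the following terms is at most $1$.
\begin{description}
\item[Easy Case:] $d(P,X)$, for a fragment $X$ of $S$.
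\item[Prefix Case:] $D_{i-1}[p]+d(P[p+1\dd m],X)$, for $p\in[0,m]$ and a prefix $X$ of $S$.
\end{description}
\end{proposition}
\begin{proof}
By~\eqref{eq:split}, for every string $X$ and every $q\in[0,m]$,
\[
\min_{W\in\W_{i-1}}d(P[1\dd q],WX)=\min_{p\in[0,q]}\bigl(D_{i-1}[p]+d(P[p+1\dd q],X)\bigr).
\]
Taking $X=S$ and using the definition of $\W_i$ gives the first claim. The strings with an occurrence ending at $i$ are the substrings of the strings $S$, together with the strings $WX$ where $W\in\W_{i-1}$ and $X$ is a prefix of some $S$. So taking $q=m$ gives the second claim.
\end{proof}

We only need the \emph{capped} value $\min(z,2)$ of each of these quantities $z$. The capped value of a sum or a minimum of non-negative terms is determined by the capped values of the terms.

\section{1-Error EDSM}\label{sec:edit}

In this section $d=d_E$. The Easy, Prefix and Suffix Cases involve few relevant terms, and we evaluate each of them directly (Section~\ref{sec:easy}). For the Anchor Case we set up a constant-time substring test (Section~\ref{sec:sig}) and then bound how often it is called (Section~\ref{sec:anchor}).

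\subsection{Easy, Prefix and Suffix Cases}\label{sec:easy}

\begin{lemma}\label{lem:test}
We have $d_E(X,Y)\le1$ if and only if $|X|$ and $|Y|$ differ by at most $1$ and $\lcp(X,Y)+\lcs(X,Y)\ge\max(|X|,|Y|)-1$.
\end{lemma}
\begin{proof}
The conditions are necessary by~\eqref{eq:one}. Suppose that they hold and that $X,Y$ are not both empty. Choose a common prefix $U$ and a common suffix $V$ with $|U|+|V|=\max(|X|,|Y|)-1$. This sum is at most $\min(|X|,|Y|)$, so $U$ and $V$ overlap in neither string. They leave at most one letter of each string uncovered, and~\eqref{eq:one} applies.
\end{proof}

The $Z$-algorithm~\cite[Chapter~1]{Gusfield} computes $\lcp(Z,Z')$ for all suffixes $Z'$ of a string $Z$ in $\cO(|Z|)$ total time. Given strings $A$ and $B$, run it on $A[1\dd\min(|A|,|B|)]\,\#\,B$, where $\#$ is a new letter. This gives $\lcp(A,B')$ for all suffixes $B'$ of $B$ in $\cO(|B|+1)$ time. Symmetrically, we get $\lcs(A,B')$ for all prefixes $B'$ of $B$.

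Call $(X,Y)$ an \emph{overlap} of a string $S$ if $|X|$ and $|Y|$ differ by at most $1$ and one of the following holds:
\begin{enumerate}
\item $X$ is a fragment of $S$ and $Y=P$;
\item $X$ is a prefix of $S$ and $Y$ is a suffix of $P$;
\item $X$ is a suffix of $S$ and $Y$ is a prefix of $P$.
\end{enumerate}
A term of the Easy, Prefix or Suffix Case can be at most $1$ only if the two strings it compares form an overlap.

\begin{lemma}\label{lem:overlap}
All overlaps of $S$, with their capped distances, can be listed in $\cO(|S|+1)$ time.
\end{lemma}
\begin{proof}
There are at most $3(|S|+1)$ overlaps of each kind, and all have $|Y|\le|S|+1$. Four runs of the $Z$-algorithm, each taking $\cO(|S|+1)$ time, give $\lcp(P,\cdot)$ on the suffixes of $S$, $\lcs(P,\cdot)$ on the prefixes of $S$, $\lcp(S,\cdot)$ on the suffixes of $P$ of length at most $|S|+1$, and $\lcs(S,\cdot)$ on the prefixes of $P$ of length at most $|S|+1$. From these values we read off:
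\[
\begin{array}{lll}
\toprule
\text{kind} & \lcp(X,Y) & \lcs(X,Y)\\
\midrule
1,\text{ with }X=S[j\dd k] & \min(|X|,\lcp(P,S[j\dd|S|])) & \min(|X|,\lcs(P,S[1\dd k]))\\
2 & \min(|X|,\lcp(S,Y)) & \min(|Y|,\lcs(P,X))\\
3 & \min(|Y|,\lcp(P,X)) & \min(|X|,\lcs(S,Y))\\
\bottomrule
\end{array}
\]
The distance is $0$ exactly when $\lcp(X,Y)=|X|=|Y|$, and Lemma~\ref{lem:test} decides whether it is at most $1$.
\end{proof}

\subsection{Concatenation in Constant Time}\label{sec:sig}

A \emph{cut} $p\in[0,m]$ has \emph{left string} $(P[1\dd p])^R$ and \emph{right string} $P[p+1\dd m]$. A string $W$ \emph{ends} at $p$ if $W^R$ is a prefix of the left string, and \emph{starts} at $p$ if $W$ is a prefix of the right string.

\begin{definition}
The \emph{signature} of an arbitrary string $W$ is $(|W|,a(W),b(W),o(W))$. Here $a(W)$ is the number of left strings smaller than $W^R$, $b(W)$ is the number of right strings smaller than $W$, and $o(W)$ is the number of cuts at which $W$ starts (equivalently, ends).
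\end{definition}

A string $W$ is a substring of $P$ if and only if $o(W)>0$. In that case it is the length-$|W|$ prefix of the $(b(W)+1)$th smallest right string, so it is determined by its \emph{key} $(|W|,b(W))\in[0,m]^2$. We can therefore index arrays of size $\cO(m^2)$ by the substrings of $P$.

\begin{lemma}\label{lem:sig}
After $\cO(m^2)$-time preprocessing of $P$, we know the signatures of $\varepsilon$ and of all letters, and we can compute the signature of $XY$ from those of $X$ and $Y$ in $\cO(1)$ time.
\end{lemma}
\begin{proof}
The signatures of $\varepsilon$ and of the $m+1$ letters are found from the definition in $\cO(m)$ time each. Radix sort the left strings and the right strings in $\cO(m^2)$ time, and let $\alpha_p,\beta_p\in[0,m]$ be the ranks of the left and the right string of cut $p$. For intervals $I,J$, let $\cnt(I,J)$ be the number of cuts $p$ with $\alpha_p\in I$ and $\beta_p\in J$. We tabulate $\cnt([0,s),[0,t))$ for all $s,t\in[0,m+1]$ by prefix sums in $\cO(m^2)$ time. Any value $\cnt(I,J)$ then takes four look-ups.

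In lexicographic order, the strings with a given prefix come immediately after the strings smaller than that prefix. Hence $W$ ends at $p$ if and only if $\alpha_p\in A(W):=[a(W),a(W)+o(W))$, and $W$ starts at $p$ if and only if $\beta_p\in B(W):=[b(W),b(W)+o(W))$. We claim that
\begin{align*}
o(XY)&=\cnt\bigl(A(X),B(Y)\bigr),\\
b(XY)&=b(X)+\cnt\bigl(A(X),[0,b(Y))\bigr),\\
a(XY)&=a(Y)+\cnt\bigl([0,a(X)),B(Y)\bigr).
\end{align*}
The first line counts the cuts at which $X$ ends and $Y$ starts. For the second, a right string is smaller than $XY$ if and only if either it is smaller than $X$, or it equals $XZ$ with $Z<Y$. There are $b(X)$ of the first type. Those of the second type correspond, by moving the cut past $X$, to the cuts $p$ at which $X$ ends and whose right string is smaller than $Y$, that is, $\beta_p<b(Y)$. The third line is the mirror image of the second.
\end{proof}

\subsection{Anchor Case}\label{sec:anchor}

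For a substring $W$ of $P$, let $R(W)$ be the list of distinct letters $c$ such that $Wc$ is a substring of $P$, and let $L(W)$ be the list of distinct letters $c$ such that $cW$ is. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:count}
Every set $\C$ of pairs of substrings of $P$ satisfies
\[
\sum_{(U,V)\in\C}\min\bigl(|R(U)|,|L(V)|\bigr)\le|\C|+m^2 .
\]
\end{lemma}
\begin{proof}
Let $\rho(U)=\max(|R(U)|-1,0)$ and $\lambda(V)=\max(|L(V)|-1,0)$. Consider the tree of all substrings of $P$, in which $U$ is the parent of $Uc$. Node $U$ has $|R(U)|$ children, so $\sum_U\rho(U)$ is the number of leaves minus one. Every leaf is a non-empty suffix of $P$, so $\sum_U\rho(U)<m$. Symmetrically, $\sum_V\lambda(V)<m$. As $\rho$ and $\lambda$ take non-negative integer values,
\[
\min\bigl(|R(U)|,|L(V)|\bigr)\le1+\min\bigl(\rho(U),\lambda(V)\bigr)\le1+\rho(U)\lambda(V).
\]
The pairs in $\C$ are distinct, so the sum over $\C$ is at most $|\C|+\bigl(\sum_U\rho(U)\bigr)\bigl(\sum_V\lambda(V)\bigr)\le|\C|+m^2$.
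\end{proof}

We compute all these lists, and their lengths, once in $\cO(m^2)$ time. To do so, we obtain the signatures of all fragments of $P$ by appending one letter at a time (Lemma~\ref{lem:sig}), store them, and scan the non-empty fragments. Whenever a key is seen for the first time, say at $P[j\dd k]$, we add $P[k]$ to $R(P[j\dd k-1])$ and $P[j]$ to $L(P[j+1\dd k])$.

Call $(U,V)$ a \emph{context} of $S$ if $S=UxV$ with $|x|\le1$ and both $U$ and $V$ are substrings of $P$. Algorithm~\ref{alg:anchor} fills the gap of every context in all ways that can give a substring of $P$. For example, if $P=\texttt{TTAGTCG}$, then the strings \texttt{TGG} and \texttt{TTG} share the context $(\texttt{T},\texttt{G})$, which is processed once. The list $L(\texttt{G})=\{\texttt{A},\texttt{C}\}$ is shorter than $R(\texttt{T})=\{\texttt{T},\texttt{A},\texttt{C}\}$, so we test \texttt{TG}, \texttt{TAG} and \texttt{TCG}, and we mark the last two.

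\begin{algorithm}[ht]
\caption{Anchor($\T[i]$)}\label{alg:anchor}
\begin{algorithmic}[1]
\State set $M[W]\gets2$ for all substrings $W$ of $P$
\State let $\C$ be the set of contexts of the strings in $\T[i]$, without repetitions\label{line:contexts}
\For{each $(U,V)\in\C$}\label{line:loop}
  \State let $K$ be the shorter of the lists $R(U)$ and $L(V)$
  \For{each $y\in K\cup\{\varepsilon\}$}\label{line:inner}
    \State \textbf{if} $o(UyV)>0$ \textbf{then} $M[UyV]\gets1$\label{line:mark}
  \EndFor
\EndFor
\For{each $S\in\T[i]$}
  \State \textbf{if} $o(S)>0$ \textbf{then} $M[S]\gets0$\label{line:exact}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:anchor}
Algorithm~\ref{alg:anchor} runs in $\cO(m^2+N_i)$ time. At its end, $M[W]$ is the capped value of $\min_{S\in\T[i]}d_E(W,S)$ for every substring $W$ of $P$.
\end{lemma}
\begin{proof}
By line~\ref{line:exact}, $M[W]=0$ if and only if $W\in\T[i]$. By~\eqref{eq:one}, every string marked in line~\ref{line:mark} is at distance at most $1$ from a string of $\T[i]$. Conversely, let $W$ be a substring of $P$ at distance $1$ from some $S\in\T[i]$. Write $S=UxV$ and $W=UyV$ as in~\eqref{eq:one}. Both $U$ and $V$ are substrings of $P$, so $(U,V)\in\C$. Either $y=\varepsilon$, or $y$ is a letter that lies in both $R(U)$ and $L(V)$, and hence in $K$. Thus line~\ref{line:mark} marks $W$.

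For the running time, we represent strings by their signatures. By Lemma~\ref{lem:sig}, the signatures of all prefixes and suffixes of $S$, and with them its at most $2|S|+1$ contexts, are found in $\cO(|S|+1)$ time. A context is identified by two keys, that is, by four integers in $[0,m]$. So radix sort removes the repetitions in line~\ref{line:contexts} in $\cO(m+N_i)$ time, and $|\C|\le3N_i$. Line~\ref{line:mark} takes $\cO(1)$ time by Lemma~\ref{lem:sig}, and it is executed at most $2|\C|+m^2$ times by Lemma~\ref{lem:count}. The remaining lines take $\cO(m^2+N_i)$ time.
\end{proof}

\subsection{Wrapping-up}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
We preprocess $P$ in $\cO(m^2)$ time and set all capped values of $D_0$ to $2$. When $\T[i]$ arrives, we evaluate the terms of Proposition~\ref{prop:cases} using the capped values of $D_{i-1}$.
\begin{itemize}
\item Lemma~\ref{lem:overlap}, applied to every $S\in\T[i]$, gives all terms of the Easy, Prefix and Suffix Cases that can be at most $1$. This takes $\cO(N_i)$ time.
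\item After running Algorithm~\ref{alg:anchor}, we cover the Anchor Case by evaluating $D_{i-1}[p]+M[P[p+1\dd q]]$ for all $0\le p\le q\le m$, using the stored signatures of the fragments of $P$. By Lemma~\ref{lem:anchor}, this takes $\cO(m^2+N_i)$ time.
\end{itemize}
We now know the capped values of $D_i$ and whether to report $i$, before reading $\T[i+1]$. The total time is $\cO(m^2)+\sum_i\cO(m^2+N_i)=\cO(nm^2+N)$. For the decision version we answer whether any position was reported.
\end{proof}

\begin{remark}
Our definition of an occurrence, like that of~\cite{BGPSSZ}, allows its last piece to be empty. To require that an occurrence use a letter of its last segment, it suffices to skip the terms with $X=\varepsilon$ in the Easy and Prefix Cases.
\end{remark}

\section{1-Mismatch EDSM}\label{sec:ham}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Proposition~\ref{prop:cases} holds for $d=d_H$, and we change the algorithm in two places. First, in Lemma~\ref{lem:overlap} we keep only the overlaps with $|X|=|Y|$. For strings of equal length, $d_H$ and $d_E$ have the same capped value. Second, in Algorithm~\ref{alg:anchor} we use only the contexts with $|x|=1$, and we omit $y=\varepsilon$ from line~\ref{line:inner}. Distinct strings $S$ and $W$ are at Hamming distance $1$ if and only if $S=UxV$ and $W=UyV$ for some letters $x,y$, so the proof of Lemma~\ref{lem:anchor} applies to $d_H$. Neither change increases the running time.
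\end{proof}

\section{Open Questions}\label{sec:con}

Lemma~\ref{lem:count} relies on there being a single gap, with an exact match on either side. The Anchor Case also visits every fragment of $P$. These two limitations suggest the following questions.

\begin{enumerate}
\item For every constant number of errors, $\ctO(nm^2+N)$ time is achievable~\cite{PRZ}. Can a similar count remove the logarithmic factors, at least for two errors?
\item Can the count be combined with the methods of~\cite{GGMPP} to give $\ctO(nm^{1.5})+\cO(N)$ time for one error under edit distance?
\end{enumerate}

\end{document}
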